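\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
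\newtheorem{Remark}[Theorem]{Remark}

\title{Anticanonical Divisors and Toric Degenerations\\ of Orbifold del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a locally $\QQ$-Gorenstein rigid del Pezzo surface with cyclic quotient singularities is $\QQ$-Gorenstein deformation equivalent to a toric surface if and only if it has a reduced anticanonical divisor. This answers a question of Akhtar et al. The condition can be checked on the negative curves of the minimal resolution, and it is not determined by the singularities and the degree.

\medskip
\noindent\emph{Key words:} del Pezzo surfaces; toric degenerations; Looijenga pairs; complements

\noindent\emph{2020 Mathematics Subject Classification:} 14J26; 14D06; 14M25; 14J33
\end{abstract}

\section{Introduction}

Let $X$ be a \emph{del Pezzo surface}, by which we mean a normal complex projective surface with quotient singularities and with $-K_X$ ample. The $\QQ$-Gorenstein deformations of $X$ are unobstructed, see \cite[Lemma~6]{acc} and \cite[Proposition~3.1]{hp}. The moduli stack of del Pezzo surfaces is therefore smooth, and its connected components are irreducible. We call them \emph{deformation classes}. Any two surfaces in one class are fibers of a single $\QQ$-Gorenstein family over an irreducible curve.

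\begin{Definition}[{cf.~\cite[Definition~1]{acc}}]
A del Pezzo surface is of \emph{class TG} if its deformation class contains a toric surface.
\end{Definition}

These are the surfaces which \cite{acc} proposes to classify by mirror symmetry. A general deformation of a toric del Pezzo surface has only \emph{residual} singularities, that is, cyclic quotient singularities without non-trivial $\QQ$-Gorenstein deformations. Explicitly, these are the points $\frac1n(1,q)$ with $\gcd(n,q+1)^2<n$. So it is enough to recognize class TG among surfaces with residual singularities. Finding a meaningful characterization is posed as an open question in~\cite{acc}, directly after Definition~1.

\begin{Example}[\cite{acc}]\label{ex:empty}
The number $h^0(-K_X)$ is constant in a deformation class, and it is positive for toric surfaces. The complete intersection $X_{6,6}\subset\PP(2,2,3,3,3)$ has four points of type $\frac13(1,1)$ and $h^0(-K_X)=0$, so it is not of class TG.
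\end{Example}

In this article we answer the question. A \emph{$1$-complement} of $X$ is a divisor $B\in|-K_X|$ such that $(X,B)$ is log canonical. Let $\pi\colon Y\to X$ be the minimal resolution and $E$ its reduced exceptional divisor. Call a $(-1)$-curve $C\subset Y$ a \emph{bridge} if $E\cdot C\geq 2$, and let $\Gamma$ be the sum of $E$ and all bridges. This sum is finite, since the cone of curves of $Y$ is polyhedral. We say that $\Gamma$ is \emph{unbranched} if $G\cdot(\Gamma-G)\leq 2$ for every irreducible component $G$ of $\Gamma$.

\begin{Theorem}\label{thm:main}
For a del Pezzo surface $X$ with residual singularities, the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $X$ is of class TG;
\item[\rm (ii)] $|-K_X|$ contains a reduced divisor;
\item[\rm (iii)] $h^0(-K_X)\neq0$ and $\Gamma$ is unbranched;
\item[\rm (iv)] $X$ has arbitrarily small $\QQ$-Gorenstein deformations with a $1$-complement.
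\end{enumerate}
\end{Theorem}

The answer was previously known for particular singularities. The ten classes of smooth del Pezzo surfaces are TG \cite{acc}. Corti and Heuberger classified the singular del Pezzo surfaces with only $\frac13(1,1)$ points, and found that $26$ of the $29$ classes are TG \cite{ch}. The obstruction of Example~\ref{ex:empty} is applied to further families in \cite{qureshi}. Toric degenerations of smoothable singular surfaces are studied in \cite{hp,orb}; there the question is finer than ours, since the deformation classes are already known to be TG. Corti \cite{corti} sketches a proof that the toric surfaces within one class are related by mutations, but explicitly leaves aside the question of when there are any.

The main step is to show that every del Pezzo surface with a $1$-complement is of class TG. We do this in Section~\ref{sec:deg}, see Theorem~\ref{thm:complement}, by moving the center of a blow-up along an anticanonical cycle into a node. The passage between these two kinds of blow-up is familiar from the theory of anticanonical pairs \cite{friedman}, and its symplectic counterpart is the nodal trade \cite{symington}. For varieties with a torus action of complexity one, the technique of moving special points along a line to reach a toric fiber appears in \cite{iv,ilten}. What has to be proved here is that the motion can be chosen so that the anticanonically polarized limit is again normal with quotient singularities. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:remarks} we construct surfaces which are not of class TG and have $h^0(-K_X)$ arbitrarily large, and show that the singularities and the degree do not decide the question.

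We use the terminology of \cite{km} for singularities of pairs. The topological Euler number is written $e(\,\cdot\,)$, and a subscript $t$ denotes the fiber of a family over the point $t$.

\begin{Definition}
A \emph{Looijenga pair} $(Y,D)$ is a smooth projective rational surface $Y$ with a singular nodal curve $D\in|-K_Y|$. Its \emph{charge} is $Q(Y,D)=e(Y\setminus D)$. The pair is \emph{positive} if some divisor supported on $D$ has positive self-intersection.
\end{Definition}

\section{Degenerations from anticanonical cycles}\label{sec:deg}

This section is devoted to the following result, in which arbitrary quotient singularities are allowed.

\begin{Theorem}\label{thm:complement}
Every del Pezzo surface with a $1$-complement is of class TG.
\end{Theorem}

We first recall some facts about a Looijenga pair $(Y,D)$. The curve $D$ is a cycle $D_1+\dots+D_\ell$ of rational curves, which we index modulo $\ell$. If $\ell=1$, it is irreducible with one node. A \emph{corner blow-up} blows up a node of $D$ and replaces $D$ by its reduced preimage. Conversely, any $(-1)$-curve in $D$ can be contracted. We call the pairs reached by these two operations the \emph{models} of $(Y,D)$. All models have the same complement $Y\setminus D$, and if one is positive then so are all. Blow-ups of distinct nodes commute, so any two models have a common iterated corner blow-up.

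By \cite[Proposition~1.3]{ghk}, some iterated corner blow-up of $(Y,D)$ is obtained from a toric pair by repeatedly blowing up smooth points of the boundary and taking its strict transform. Each such step raises the charge by one. Hence $Q(Y,D)\geq0$, and if $Q(Y,D)=0$ then $Y$ is the image of a toric surface under a birational morphism, so it is toric.

We will lower the charge one unit at a time, starting from a suitable model.

\begin{Lemma}\label{lem:model}
A positive Looijenga pair of positive charge has a model $(Z,D)$ such that
\begin{enumerate}
\item[\rm (a)] $Z$ contains a $(-1)$-curve $C\not\subset D$;
\item[\rm (b)] there is a divisor $A=\sum a_jD_j$ with $a_j>0$ and $A\cdot D_j\geq a_{j-1}$ for all $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Property (b) is automatic in two situations. If $\ell=1$, then $D^2\geq1$ and we take $A=D$. If $\ell\geq2$ and some component, say $D_\ell$, has square zero, we put $a_1=1$ and successively choose positive integers $a_{j+1}\geq-a_jD_j^2$ for $1\leq j<\ell$. Then for every $j$ modulo $\ell$,
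\begin{gather*}
A\cdot D_j=a_{j-1}+\big(a_jD_j^2+a_{j+1}\big)\geq a_{j-1}.
\end{gather*}
So it suffices to find a model of one of these two kinds which satisfies (a).

Contract $(-1)$-curves in the boundary as long as possible. If we reach $\ell=1$ and the surface contains a $(-1)$-curve, we are done. If $\ell=1$ and the surface is minimal, then $D^2\geq8$, and after one corner blow-up the strict transform of $D$ is smooth of square at least $4$. If $\ell\geq2$, then some component has non-negative square, because a cycle of curves of square at most $-2$ is negative semidefinite. We may thus assume that $D$ has a smooth component $F$ with $F^2\geq0$.

Blow up nodes on $F$ until $F^2=0$. Then $F$ is a fiber of a ruling. Contract boundary $(-1)$-curves lying in fibers until there are none left; this does not affect $F$. If a singular fiber remains, it contains a $(-1)$-curve not in $D$, and we are done. Otherwise the surface is a Hirzebruch surface and the charge is $4-\ell$, so $\ell$ is $2$ or $3$.

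If $\ell=3$, then $D-F$ consists of two sections meeting at a point not on $F$. After blowing up this node, the strict transform of the fiber through it is the required curve $C$, and still $F^2=0$. If $\ell=2$, then $S=D-F$ has $S^2=4$, and we repeat the previous paragraph with $S$ in place of $F$. Once its square has been lowered to zero, $S$ meets two different components of the boundary. These are sections of the new ruling and are never contracted, so the case $\ell=2$ does not occur again.
\end{proof}

\begin{Lemma}\label{lem:slide}
Let $(Y,D_Y)$ be a positive Looijenga pair of charge $Q>0$. Then there are a smooth projective family $\cY\to\Aff^1$, a normal crossing divisor $\cD\in|-K_\cY|$, and an effective divisor $\cA$ on $\cY$ with the following properties.
\begin{enumerate}
\item[\rm (1)] Every fiber $(\cY_t,\cD_t)$ is a Looijenga pair. The fiber over $1$ is an iterated corner blow-up of $(Y,D_Y)$, and the fiber over $0$ has charge $Q-1$.
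\item[\rm (2)] For $t\neq0$, each component of $\cD$ meets $\cY_t$ in an irreducible curve.
\item[\rm (3)] The support of $\cA$ equals $\cD$, and $\cA$ is nef and big on every fiber.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $(Z,D)$, $C$ and $A$ as in Lemma~\ref{lem:model}. Since $D\cdot C=1$, the curve $C$ meets $D$ transversally at one smooth point. After a cyclic renumbering, this point lies on $D_1$. Contracting $C$ gives a Looijenga pair $(Z',D')$ with $D'\cong D$. Let $q$ be a node of $D'$ at which $D_1'$ meets $D_2'$; if $\ell=1$, let $q$ be the only node. The normalization of $D_1'$ has two points lying over nodes of $D'$. Removing one of them, we obtain a map $p\colon\Aff^1\to D_1'$ such that $p(0)=q$, such that $p(t)$ is a smooth point of $D'$ for $t\neq0$, and such that $p(1)$ is the image of $C$.

Let $\cZ$ be the blow-up of $Z'\times\Aff^1$ along the graph of $p$, and let $\cD'$ be the strict transform of $D'\times\Aff^1$. Then $\cZ$ is smooth and projective over $\Aff^1$, and $K_\cZ+\cD'\sim0$. The fiber over $1$ is $(Z,D)$. The fiber over $0$ is the corner blow-up of $(Z',D')$ at $q$. Its boundary has one more component than $D$, namely the exceptional curve $G$, so its charge is $Q-1$.

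Let $\cD^{(j)}$ be the strict transform of $D_j'\times\Aff^1$, and put $\cA'=\sum a_j\cD^{(j)}$. All fibers of $\cD^{(j)}$ are irreducible, with one exception: the fiber of $\cD^{(2)}$ over $0$ is $\widetilde D_2+G$, where $\widetilde D_2$ is the strict transform of $D_2'$. The degree of $\cA'$ on a fiber of $\cD^{(j)}$ is $A\cdot D_j>0$, and on the two pieces of the reducible fiber we have
\begin{gather*}
\cA'\cdot G=a_1>0,\qquad \cA'\cdot\widetilde D_2=A\cdot D_2-a_1\geq0.
\end{gather*}
This includes the case $\ell=1$, in which $D_2=D_1$. Thus each $\cA'_t$ is effective and non-negative on its own components, hence nef. It is big because $(\cA'_t)^2=A^2>0$.

It remains to pass from $Z$ to a model dominating $Y$. Choose analytic coordinates $x$, $y$ at $q$ with $D'=\{xy=0\}$ and $p(t)=(t,0)$. Over the point $(q,0)$, the threefold $\cZ$ has two charts:
\begin{gather*}
y=(x-t)y',\qquad \cD'=\{xy'=0\},\\
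x-t=x'y,\qquad \cD'=\{x'y+t=0\}.
\end{gather*}
It follows that $\cD'$ has normal crossings, and that its singular locus is a disjoint union of sections along which the family of pairs is analytically locally trivial. These sections pass through all nodes of all fibers with $t\neq0$. Blowing up one of them performs a corner blow-up in every fiber and preserves the properties just listed. In this way any iterated corner blow-up of $(Z,D)$ extends to the family. Choose one which is also an iterated corner blow-up of $(Y,D_Y)$, call the resulting family $(\cY,\cD)$, and let $\cA$ be the pullback of $\cA'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complement}]
Let $B$ be a $1$-complement of $X$, let $\pi\colon Y\to X$ be the minimal resolution, and write $K_Y+D=\pi^*(K_X+B)$. The divisor $D$ is integral and effective, and $(Y,D)$ is log canonical, so $D$ is a reduced nodal curve. Away from $B$ the surface $X$ is Gorenstein and has only Du Val points. Hence $D=\pi^{-1}(B)$. Since $Y$ is rational, $H^1(Y,\cO(-D))=H^1(Y,K_Y)=0$, so $D$ is connected. By adjunction, either $D$ is a smooth elliptic curve or $(Y,D)$ is a Looijenga pair.

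In the first case $X$ has only Du Val points. It then deforms to a smooth del Pezzo surface, and these are of class TG \cite{acc}. In the second case $(Y,D)$ is positive, since $(\pi^*B)^2>0$, and we argue by induction on its charge $Q$. If $Q=0$, then $Y$ is toric and so is $X$. So let $Q>0$, and take $\cY$, $\cD$, $\cA$ from Lemma~\ref{lem:slide}. Put $\cU=\cY\setminus\cD$.

\medskip
\noindent\emph{Step 1: construction of the family.}
Let $\rho\colon\cY_1\to X$ be the induced morphism. By property (2), there is a unique $\QQ$-divisor $\cL$ supported on $\cD$ with $\cL_1=\rho^*B$. Every component of $\cD$ has positive coefficient in $\cL$, so $\cL$ is big over $\Aff^1$ by property (3). For $t\neq0$, the degrees of $\cL_t$ on the components of $\cD_t$ are the same as for $t=1$. Hence $\cL_t$ is nef for $t\neq0$.

For small rational $\varepsilon>0$, the pair $(\cY,\Delta)$ with $\Delta=\cD-\varepsilon\cA$ is klt, and $-(K_\cY+\Delta)\sim_\QQ\varepsilon\cA$ is nef and big over $\Aff^1$. By the base point free theorem \cite[Theorem~3.24]{km}, $\cA$ is semiample, and $\cL$ is semiample over $\Aff^1\setminus\{0\}$. Choose a general effective $\QQ$-divisor $H\sim_\QQ\varepsilon\cA$ and a small rational $\delta>0$. Then $(\cY,\Delta+H+\delta\cL)$ is klt, with log canonical class $\delta\cL$. A klt pair whose log canonical class is relatively big has a relative log canonical model \cite[Theorem~1.2]{bchm}. We obtain a birational map
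\begin{gather*}
\varphi\colon\ \cY\dashrightarrow\cX=\Proj\bigoplus_m H^0(\cY,m\cL),
\end{gather*}
where $m$ runs over the multiples of a sufficiently divisible integer. Here $\cX$ is normal and projective over $\Aff^1$, the map $\varphi^{-1}$ contracts no divisor, and $\varphi_*\cL$ is $\QQ$-Cartier and ample.

Over $\Aff^1\setminus\{0\}$, the map $\varphi$ is the morphism defined by $\cL$. It therefore contracts every component of $\cD$ whose fiber over $1$ is $\rho$-exceptional. All other components have coefficient one in $\cL$. Thus
\begin{gather*}
\cB:=\varphi_*\cD=\varphi_*\cL.
\end{gather*}
Since $K_\cX+\cB\sim0$, the divisor $-K_\cX$ is $\QQ$-Cartier and ample. Since $\varphi^{-1}$ contracts no divisor, each fiber $\cX_t$ is a prime divisor of multiplicity one, namely the birational transform of $\cY_t$.

\medskip
\noindent\emph{Step 2: the complement of $\cB$.}
The variety $\cX\setminus\cB$ is affine because $\cB$ is ample. As $\cL$ has support $\cD$, its coordinate ring is
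\begin{gather*}
\bigcup_m H^0(\cY,m\cL)=H^0(\cU,\cO_\cU).
\end{gather*}
On the other hand, $\cA$ defines a projective birational morphism $\psi\colon\cY\to\cW$ onto a normal variety, with $\cA=\psi^*\psi_*\cA$ and $\psi_*\cA$ ample. Since $\cA$ also has support $\cD$, the open set $\cU$ is the full preimage of the complement of $\psi_*\cA$. This complement is affine, again with coordinate ring $H^0(\cU,\cO_\cU)$. We conclude that $\varphi$ restricts to a \emph{proper} birational morphism
\begin{gather}\label{eq:proper}
\cU\longrightarrow\Spec H^0(\cU,\cO_\cU)=\cX\setminus\cB.
\end{gather}

\medskip
\noindent\emph{Step 3: singularities of the fibers.}
Fix $t\in\Aff^1$. The pair $(\cY,\cD+\cY_t)$ is log canonical by inversion of adjunction \cite[Theorem~5.50]{km}. There is a rational $3$-form whose divisor is $-\cD-\cY_t$ on $\cY$, and hence $-\cB-\cX_t$ on $\cX$. So the pairs $(\cY,\cD+\cY_t)$ and $(\cX,\cB+\cX_t)$ have the same log discrepancy $a(P)\geq0$ along every divisor $P$ over $\cX$. The log discrepancy of $(\cX,\cX_t)$ along $P$ is
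\begin{gather*}
a(P)+\ord_P\cB.
\end{gather*}
If the center of $P$ on $\cX$ lies in $\cB$, the second term is positive. Otherwise $P$ has a center on $\cU$, since \eqref{eq:proper} is proper. Both $\cU$ and $\cU_t$ are smooth, so in this case $a(P)>0$ unless $P=\cX_t$. Therefore $(\cX,\cX_t)$ is plt. By \cite[Theorem~5.50 and Proposition~5.51]{km}, the fiber $\cX_t$ is normal and klt, which for a surface means that it has quotient singularities.

So $\cX\to\Aff^1$ is a $\QQ$-Gorenstein family of del Pezzo surfaces. The birational morphism $\cY_1\to\cX_1$ has normal target and pulls an ample divisor back to $\rho^*B$. Hence $\cX_1\cong X$.

\medskip
\noindent\emph{Step 4: the charge drops.}
By adjunction, $\cB_0=\cB|_{\cX_0}$ is a $1$-complement of $\cX_0$. Let $Y^\sharp$ be the minimal resolution of $\cX_0$ and $D^\sharp$ the preimage of $\cB_0$. By \eqref{eq:proper}, the map $\cU_0\to\cX_0\setminus\cB_0$ is a resolution, and it is minimal because $K_{\cU_0}$ is trivial. Thus
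\begin{gather*}
Y^\sharp\setminus D^\sharp\cong\cY_0\setminus\cD_0.
\end{gather*}
A birational map between smooth projective surfaces contracts only rational curves, and all components of $\cD_0$ are rational. So $D^\sharp$ is not an elliptic curve, and $(Y^\sharp,D^\sharp)$ is a Looijenga pair of charge $Q-1$. By induction $\cX_0$ is of class TG, and therefore so is $X$.
\end{proof}

\begin{Remark}
The divisor $\cL$ need not be nef on $\cY_0$, so $\varphi$ may involve flips in the central fiber. We never have to compute them. The auxiliary divisor $\cA$ controls everything outside $\cB$, and the ampleness of $\cB$ takes care of the rest.
\end{Remark}

\begin{Example}
Let $X$ be a smooth del Pezzo surface of degree one and $B$ a nodal anticanonical curve, so that $Q=10$. We may take $Z=X$ and $\cA=\cL=\cD$. Then $\cY_0$ is the blow-up of a del Pezzo surface of degree two at the node of an anticanonical curve. The strict transform of this curve has square $-2$, and $\varphi$ contracts it. The surface $\cX_0$ has one $A_1$ point, which lies on $\cB_0$, and the charge is now $9$. Nine further steps lead to a toric surface.
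\end{Example}

\section{Proof of the main theorem}\label{sec:main}

Let $X$ have residual singularities. If $X$ is smooth, it has a smooth anticanonical curve and $\Gamma=0$, so all four conditions of Theorem~\ref{thm:main} hold. We assume from now on that $X$ is singular. Then $E=\sum E_j$ is a non-empty disjoint union of chains of smooth rational curves. Residual singularities are not Du Val, so
\begin{gather*}
K_Y+\sum b_jE_j=\pi^*K_X\qquad\text{with}\quad 0<b_j<1.
\end{gather*}
In particular, $-K_Y$ has positive degree on every curve not contained in $E$. Every curve of negative square on $Y$ is therefore a component of $E$ or a $(-1)$-curve.

Put $R=-K_Y-\Gamma$. For a component $G$ of $\Gamma$, adjunction gives
\begin{gather}\label{eq:degree}
R\cdot G=2-G\cdot(\Gamma-G).
\end{gather}
Thus $R\cdot C\leq0$ for every bridge $C$, and $\Gamma$ is unbranched exactly when $R\cdot G\geq0$ for all $G$.

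For $B\in|-K_X|$, the divisor $D=\pi^*B+\sum b_jE_j$ is an integral member of $|-K_Y|$. Its coefficients along $E$ are positive, so $D\geq E$. A bridge $C$ satisfies $(D-E)\cdot C=1-E\cdot C<0$, and so it is a component of $D-E$. Hence
\begin{gather}\label{eq:contains}
D\geq\Gamma.
\end{gather}

We first show that (ii) implies (iii). Let $B$ be reduced. Then the effective divisor $D-\Gamma\in|R|$ contains no bridge. Suppose that $R\cdot G<0$ for some component $G$ of $\Gamma$. Then $G$ is contained in $D-\Gamma$, so it is a component of $E$. By \eqref{eq:degree} it meets $\Gamma-G$ at least three times, whereas it meets $E-G$ at most twice. So $G$ meets a bridge $C$. Since $D-\Gamma$ contains $G$ but not $C$, we get $R\cdot C>0$, a contradiction.

Next we show that (iii) implies (ii). By \eqref{eq:contains}, the class $R$ is effective. We claim that it is nef. Suppose that $R\cdot C'<0$ for an irreducible curve $C'$. Then $C'$ has negative square and is not a component of $\Gamma$, so it is a $(-1)$-curve with $E\cdot C'\leq1$. From $R\cdot C'=1-\Gamma\cdot C'$ we get $\Gamma\cdot C'\geq2$, so $C'$ meets a bridge $C$. A sum of two intersecting $(-1)$-curves is nef. But $R\cdot(C+C')<0$, which is impossible for an effective class. This proves the claim.

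Let $\Gamma_0$ be a connected component of $\Gamma$. The number $R\cdot\Gamma_0=-(K_Y+\Gamma_0)\cdot\Gamma_0$ is even and non-negative. If it is zero, then $\chi(K_Y+\Gamma_0)=1$ and $h^2(K_Y+\Gamma_0)=h^0(-\Gamma_0)=0$, so $K_Y+\Gamma_0$ is effective. Its negative $R+(\Gamma-\Gamma_0)$ is effective too. Thus $\Gamma_0\in|-K_Y|$, and $\pi_*\Gamma_0$ is a reduced member of $|-K_X|$. Otherwise
\begin{gather*}
-K_Y\cdot R=R^2+R\cdot\Gamma\geq2.
\end{gather*}
We now use a theorem of Harbourne \cite[Theorem~III.1(a)]{harbourne}: on a smooth projective rational surface with $|-K|\neq\emptyset$, a nef class of anticanonical degree at least two is base point free. A general member $R_0\in|R|$ is therefore reduced and has no component in common with $\Gamma$. Then $\pi_*(\Gamma+R_0)$ is a reduced member of $|-K_X|$.

To see that (i) implies (iii), note that having a reduced anticanonical divisor is an open condition in $\QQ$-Gorenstein families of del Pezzo surfaces. Indeed, the sheaf $\cO(-K)$ is flat and commutes with base change, and it has no higher cohomology on the fibers by Kawamata--Viehweg vanishing. So a section on one fiber extends to the nearby fibers. The singular points of the fibers, together with the points where the section vanishes to order at least two along a fiber, form a closed subset of the total space. If this subset is finite in one fiber, it is finite in all nearby fibers.

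The boundary of a toric surface is a reduced anticanonical divisor, and deformation classes are irreducible. So if $X$ is of class TG, it has arbitrarily small deformations $X_t$ which satisfy (ii), and hence (iii). In particular $h^0(-K_X)\neq0$. The deformation is locally trivial because the singularities are residual, so it lifts to a deformation $(Y_t,E_t)$ of $(Y,E)$. Every $(-1)$-curve on $Y$ deforms to a $(-1)$-curve on $Y_t$, and intersection numbers are preserved. Thus $\Gamma$ deforms to a subdivisor of the corresponding divisor on $Y_t$. The latter is unbranched, so $\Gamma$ is unbranched as well.

Since (iv) implies (i) by Theorem~\ref{thm:complement}, we are left with showing that (ii) implies (iv). Let $\fX$ be the smooth Deligne--Mumford stack with coarse space $X$ and with isotropy only over the singular points. A reduced $B\in|-K_X|$ gives a reduced Cartier divisor $\fB\in|-K_\fX|$. Deformations of the pair $(\fX,\fB)$ are governed by the complex
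\begin{gather*}
\mathcal{K}=\big[\,T_\fX\longrightarrow\cO_\fB(\fB)\,\big]
\end{gather*}
in degrees $0$ and $1$, with tangent space $\mathbb{H}^1(\mathcal K)$ and obstructions in $\mathbb{H}^2(\mathcal K)$. The kernel of the differential is the sheaf $T_\fX(-\log\fB)$ of vector fields tangent to $\fB$. The cokernel is the sheaf $\mathcal{T}^1_\fB$ of first order deformations of the singularities of $\fB$, which has finite support since $\fB$ is reduced. We obtain an exact sequence
\begin{gather*}
\mathbb{H}^1(\mathcal K)\longrightarrow H^0\big(\mathcal{T}^1_\fB\big)\longrightarrow H^2\big(T_\fX(-\log\fB)\big)\longrightarrow\mathbb{H}^2(\mathcal K)\longrightarrow0.
\end{gather*}
The inclusion $T_\fX(-\fB)\subset T_\fX(-\log\fB)$ has cokernel supported on a curve. So the third term is a quotient of
\begin{gather*}
H^2\big(T_\fX(-\fB)\big)=H^2(T_\fX\otimes\omega_\fX)=H^0\big(\Omega^1_\fX\big)^*=H^0\big(Y,\Omega^1_Y\big)^*=0.
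\end{gather*}
The versal deformation space of $(\fX,\fB)$ is therefore smooth, and it maps submersively onto the product of the versal spaces of the singular points of $\fB$.

Near such a point, $\fX=[\CC^2/\mu_n]$ for some $n\geq1$, and $\fB=\{f=0\}$ with $f$ a semi-invariant of the same character as $xy$. Add to $f$ a small general linear combination of $xy$, a positive power of $x$, and a positive power of $y$, all of this character. By Bertini's theorem the resulting curve is smooth away from the origin, and at the origin it has at worst a node. By the previous paragraph, these local deformations are all realized by one small deformation $(\fX_t,\fB_t)$. The divisor $\fB_t$ is still anticanonical, since $H^1(\cO_X)=0$. The coarse space $X_t$ is a locally trivial deformation of $X$. As $\fX_t\to X_t$ is \'etale in codimension one, the image of $\fB_t$ is a $1$-complement. Theorem~\ref{thm:main} follows.

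\section{Remarks on numerical conditions}\label{sec:remarks}

We keep the notation of Section~\ref{sec:main}, and ask how far $h^0(-K_X)$ alone decides whether $X$ is of class TG. This number is easy to compute. Put $M=-K_Y-E$. The argument preceding \eqref{eq:contains}, applied locally, shows that $\pi_*\cO_Y(M)=\cO_X(-K_X)$. Since $M\cdot E_j\geq0$ for all $j$, we have $R^1\pi_*\cO_Y(M)=0$. If $X$ has $s$ singular points, vanishing and Riemann--Roch give
\begin{gather}\label{eq:rr}
h^0(-K_X)=\chi(M)=1+M^2+s=1+K_Y^2+K_Y\cdot E-s.
\end{gather}

\begin{Corollary}
Let $X$ be a del Pezzo surface with residual singularities.
\begin{enumerate}
\item[\rm (1)] If $b_j\geq\frac12$ for all $j$, then $X$ is of class TG. This applies whenever all singular points are of the form $\frac1k(1,1)$ with $k\geq5$, where $k$ may depend on the point.
\item[\rm (2)] If all singular points are of type $\frac13(1,1)$, then $X$ is of class TG if and only if $h^0(-K_X)\neq0$.
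\end{enumerate}
\end{Corollary}

\begin{proof}
Every $(-1)$-curve $C$ on $Y$ satisfies $\sum b_jE_j\cdot C<1$. In case (1) there are thus no bridges, so $\Gamma=E$ is unbranched and $M$ is non-negative on all curves of negative square. If $Y$ has Picard number at most two, then $X$ is toric. Otherwise such curves generate the cone of curves, so $M$ is nef and $h^0(-K_X)>0$ by \eqref{eq:rr}.

In case (2), assume that $M$ is effective. Every bridge $C$ has $E\cdot C=2$ and $M\cdot C=-1$. Two bridges cannot meet, as their sum would be nef. So if $\Gamma$ is not unbranched, there is a $(-3)$-curve $G$ with $\sum_C G\cdot C\geq3$, the sum being over all bridges. The divisor $N=G+\sum_C(G\cdot C)C$ is then nef, and $M\cdot N=2-\sum_C G\cdot C<0$. This is a contradiction.
\end{proof}

Part (2) recovers the toric degenerations of \cite{ch} without using the classification. It does not extend to general residual singularities, and no lower bound on $h^0(-K_X)$ is sufficient.

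\begin{Example}\label{ex:nottg}
Fix $k\geq1$. On the Hirzebruch surface $\FF_{2k+1}$, let $S$ be the negative section and let $F_1$, $F_2$, $C$, $F$ be four distinct fibers. Blow up two distinct points of $F_1\setminus S$ and two of $F_2\setminus S$. Blow up a point of $C\setminus S$, with exceptional curve $G_1$. For $1\leq j<k$, blow up a general point of $G_j$, with exceptional curve $G_{j+1}$. Finally, blow up two general points of $G_k$. Call the result $Y$, and keep the same names for strict transforms. Then $Y$ contains the disjoint chains $(F_1,S,F_2)$ and $(G_1,\dots,G_k)$, with self-intersections
\begin{gather*}
(-2,-2k-1,-2)\qquad\text{and}\qquad(-2,\dots,-2,-3).
\end{gather*}
Contracting them gives a surface $X_k$ with the two residual singularities $\frac1{8k}(1,4k+1)$ and $\frac1{2k+1}(1,2k-1)$. We have
\begin{gather*}
-K_Y\sim2S+F_1+F_2+(k+1)C+\sum_{j=1}^k(k+1-j)G_j+kF,\\
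H:=-\pi^*K_{X_k}=-K_Y-\frac{2k-1}{4k}(F_1+2S+F_2)-\sum_{j=1}^k\frac{j}{2k+1}G_j.
\end{gather*}
So $H$ is represented by an effective divisor whose support consists of both chains, $C$ and $F$. It has degree zero on the chains, while
\begin{gather*}
H\cdot C=\frac1{2k}-\frac1{2k+1}>0,\qquad H\cdot F=2-\frac{2k-1}{2k}>0.
\end{gather*}
Every other curve meets this support: it is horizontal, a smooth fiber, or one of the six exceptional $(-1)$-curves. Hence $X_k$ is a del Pezzo surface by the Nakai--Moishezon criterion. Since $K_Y^2=2-k$ and $K_Y\cdot E=2k$, formula \eqref{eq:rr} gives
\begin{gather*}
h^0(-K_{X_k})=k+1.
\end{gather*}
The $(-1)$-curve $C$ meets $S$ and $G_1$, so it is a bridge. The curve $S$ meets $F_1$, $F_2$ and $C$, so $\Gamma$ is not unbranched. Thus $X_k$ is not of class TG.
\end{Example}

The surface $X_1$ has singularities $\frac18(1,5)$ and $\frac13(1,1)$, and its degree is $1+\frac12+\frac13=\frac{11}6$. Our last example is a surface of class TG with the same singularities and degree, and hence the same anticanonical Hilbert series. No criterion in terms of these invariants can therefore replace Theorem~\ref{thm:main}.

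\begin{Example}
On $\FF_2$, take the toric boundary formed by the negative section $S_0$, a disjoint section $S_\infty$, and two fibers $P$ and $F$. Blow up $P\cap S_\infty$, with exceptional curve $G$, and then $G\cap S_\infty$, with exceptional curve $C$. Next blow up five distinct smooth points of the boundary, two on $P$ and three on $S_\infty$. We obtain a Looijenga pair $(Y,D)$ with $K_Y^2=1$, whose cycle $(S_0,P,G,C,S_\infty,F)$ has self-intersections
\begin{gather*}
(-2,-3,-2,-1,-3,0).
\end{gather*}
Let $X'$ be obtained by contracting the chain $(S_0,P,G)$ and the curve $S_\infty$. Its singularities are $\frac18(1,5)$ and $\frac13(1,1)$. The pullback of $-K_{X'}$ is
\begin{gather*}
D-\tfrac14(S_0+2P+G)-\tfrac13S_\infty.
\end{gather*}
This divisor is effective with support $D$, and it has degree $\frac5{12}$ on $C$ and $\frac{17}{12}$ on $F$. A curve not in $D$ is horizontal, a smooth fiber, or a $(-1)$-curve, and in each case it meets $D$. So $X'$ is a del Pezzo surface of degree $\frac{11}6$. The image of $D$ is a reduced anticanonical divisor, and $X'$ is of class TG.
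\end{Example}

\begin{thebibliography}{99}

\bibitem{acc}
Akhtar M., Coates T., Corti A., Heuberger L., Kasprzyk A., Oneto A., Petracci A., Prince T., Tveiten K., Mirror symmetry and the classification of orbifold del Pezzo surfaces, \emph{Proc. Amer. Math. Soc.} \textbf{144} (2016), 513--527, arXiv:1501.05334.

\bibitem{bchm}
Birkar C., Cascini P., Hacon C.D., McKernan J., Existence of minimal models for varieties of log general type, \emph{J.~Amer. Math. Soc.} \textbf{23} (2010), 405--468.

\bibitem{corti}
Corti A., Cluster varieties and toric specializations of Fano varieties, arXiv:2304.04141.

\bibitem{ch}
Corti A., Heuberger L., Del Pezzo surfaces with $\frac13(1,1)$ points, \emph{Manuscripta Math.} \textbf{153} (2017), 71--118, arXiv:1505.02092.

\bibitem{friedman}
Friedman R., On the geometry of anticanonical pairs, arXiv:1502.02560.

\bibitem{ghk}
Gross M., Hacking P., Keel S., Mirror symmetry for log Calabi--Yau surfaces~I, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{122} (2015), 65--168.

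\bibitem{hp}
Hacking P., Prokhorov Yu., Smoothable del Pezzo surfaces with quotient singularities, \emph{Compos. Math.} \textbf{146} (2010), 169--192.

\bibitem{harbourne}
Harbourne B., Anticanonical rational surfaces, \emph{Trans. Amer. Math. Soc.} \textbf{349} (1997), 1191--1208.

\bibitem{ilten}
Ilten N.O., Mutations of Laurent polynomials and flat families with toric fibers, \emph{SIGMA} \textbf{8} (2012), 047.

\bibitem{iv}
Ilten N.O., Vollmert R., Deformations of rational $T$-varieties, \emph{J.~Algebraic Geom.} \textbf{21} (2012), 531--562, arXiv:0903.1393.

\bibitem{km}
Koll\'ar J., Mori S., Birational geometry of algebraic varieties, \emph{Cambridge Tracts in Mathematics}, Vol.~134, Cambridge University Press, Cambridge, 1998.

\bibitem{orb}
Orbifold degenerations of del Pezzo surfaces, preprint, arXiv:2612.40795.

\bibitem{qureshi}
Qureshi M.I., Orbifold del Pezzo surfaces in $\PP^1\times\PP^1\times\PP^1$ format, arXiv:2312.17339.

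\bibitem{symington}
Symington M., Four dimensions from two in symplectic topology, in Topology and Geometry of Manifolds, \emph{Proc. Sympos. Pure Math.}, Vol.~71, Amer. Math. Soc., Providence, RI, 2003, 153--208.

\end{thebibliography}

\end{document}
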